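\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\SO{{\rm SO}} \def\SU{{\rm SU}} \def\SL{{\rm SL}} \def\rU{{\rm U}}
\def\Spin{{\rm Spin}} \def\tr{{\rm tr}} \def\diag{{\rm diag}}
\def\ZZ{\mathbb Z} \def\RR{\mathbb R} \def\CC{\mathbb C} \def\FF{\mathbb F}
\def\fg{\mathfrak g} \def\fq{\mathfrak q} \def\ft{\mathfrak t}
\def\fsl{\mathfrak{sl}} \def\fsu{\mathfrak{su}}
\def\cN{\mathcal N} \def\cP{\mathcal P} \def\cV{\mathcal V}
\def\cW{\mathcal W} \def\cK{\mathcal K}

\title{\bf All Supersymmetric AdS$_4$ Vacua of\\ SO(8) Gauged Maximal Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Five supersymmetric AdS$_4$ vacua of the four-dimensional $\cN=8$, $\SO(8)$ gauged supergravity of de Wit and Nicolai have been found by symmetry ans\"atze and numerical searches. We prove that there are no others on the full 70-dimensional scalar manifold. We assume only $\cN\geq1$ supersymmetry and no unbroken gauge symmetry. The Killing spinor equations imply a reality condition on a complex Cayley 4-form. This condition forces every supersymmetric vacuum into the $\ZZ_2^3$-invariant submanifold $(\SU(1,1)/\rU(1))^7$, whose F-term equations we then solve exactly. The solutions form seven $\SO(8)$ orbits, or five if conjugate points are identified. We also obtain the $\SO(3)$-invariant $\cN=1$ vacuum in radicals, in terms of the real root of $5\eta^3-17\eta^2+11\eta-3$.
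\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The $\SO(8)$ gauged $\cN=8$ supergravity \cite{dWN} is a consistent truncation of eleven-dimensional supergravity on $S^7$ \cite{dWN2,NP}. Each of its supersymmetric AdS$_4$ vacua is therefore a background of M-theory, and is expected to describe a superconformal phase of the ABJM theory \cite{ABJM}. The search for these vacua on the 70-dimensional scalar manifold, ${\rm E}_{7(7)}/(\SU(8)/\ZZ_2)$, has gone on for over forty years.

Besides the $\cN=8$ point at the origin, four are known. Warner \cite{Warner} found the $\cN=1$ point with ${\rm G}_2$ symmetry and the $\cN=2$ point with $\SU(3)\times\rU(1)$ symmetry by restricting to $\SU(3)$ singlets. An $\cN=1$ point with $\rU(1)\times\rU(1)$ symmetry was detected numerically in \cite{F09} and constructed in \cite{FPW}. The last one, with $\cN=1$ supersymmetry and $\SO(3)$ symmetry, appeared in the numerical search \cite{CFF}.

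Bobev, Fischbacher and Pilch \cite{BFP} located this $\SO(3)$ point in a truncation with three chiral multiplets. They solved the F-term equations numerically and inferred polynomials of degrees 12 to 24 for the real and imaginary parts of its coordinates. They also found a $\ZZ_2^3$-invariant truncation with seven chiral multiplets that contains all five vacua. Pilch and Varela \cite{PV} have recently uplifted that sector to eleven dimensions, with the position of the $\SO(3)$ point still given numerically.

These methods cannot decide whether the list is complete. A truncation misses vacua with less symmetry, and a numerical search can miss solutions, as the two additional non-supersymmetric points in \cite{BFP} show. The only completeness result we know of in the literature is that of Gallerati, Samtleben and Trigiante \cite{GST}, which implies that the origin is the only vacuum with $\cN>2$.

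Our aim in this paper is to settle the question for all $\cN\geq1$. We prove the following.
\begin{itemize}
\item[(i)] Every supersymmetric AdS$_4$ vacuum of the de Wit-Nicolai theory is gauge equivalent to a solution of the F-term equations of the $\ZZ_2^3$-invariant truncation.
\item[(ii)] These vacua form exactly seven $\SO(8)$ orbits: the $\SO(8)$, $\SU(3)\times\rU(1)$ and $\rU(1)\times\rU(1)$ points, two conjugate ${\rm G}_2$ points, and two conjugate $\SO(3)$ points.
\item[(iii)] The position and cosmological constant of the $\SO(3)$ point are given by the radicals in \eqref{tau}, \eqref{eta}, \eqref{so3x} and \eqref{so3P}.
\end{itemize}
No step of the proof relies on numerical work or computer algebra.

We encode the scalars and the Killing spinor in two tensors, $J\in\bf133$ and $\psi\in\bf912$. This description is borrowed from exceptional generalized geometry \cite{PW,ASTW}, where the $\SL(8)$ decomposition of these tensors and its relation to a self-dual 4-form have also been studied \cite{GT}. What is new here is the reality condition \eqref{master} that they obey at a vacuum, and its complete solution.

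In Section~\ref{sec:susy} we derive that condition, and in Section~\ref{sec:normal} we bring its solutions to a normal form. Statement (i) follows in Section~\ref{sec:Z23}. In Section~\ref{sec:F} we solve the F-term equations, and in Section~\ref{sec:points} we list the vacua. Section~\ref{sec:concl} contains some closing comments. The appendices collect the group theory we need and the verification of the $\SO(3)$ solution.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The supersymmetry conditions}
\label{sec:susy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the decomposition of the complexified duality algebra
\begin{equation}\label{sl8}
\fg=\mathfrak e_7=\fsl(8,\CC)\oplus\Lambda^4\CC^8\,,
\end{equation}
in which $\mathfrak e_{7(7)}$ consists of the real matrices and real 4-forms, and the gauge group is $\SO(8)\subset\SL(8,\RR)$. The bracket of a matrix with a 4-form is the natural action, $[M,\Phi]=M\cdot\Phi$. The Killing form restricts to $(\xi,\xi')=36\,\tr\,\xi\xi'$ on $\fsl(8)$. We denote by $\sigma$ the involution equal to $+1$ on the first summand in \eqref{sl8} and $-1$ on the second.

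The embedding tensor, $\Theta\in\bf912$, lies in a $\bf36$ of $\SL(8)$, where it is the unit matrix. At the point represented by $\cV\in{\rm E}_{7(7)}$, the $\SU(8)$ components of $T=\cV^{-1}\Theta$ are the fermion shifts $A_1^{ij}$, $A_2{}^i{}_{jkl}$ and their conjugates, with $A_1^{ij}=\delta^{ij}$ at the origin \cite{dWN,dWST}. The point is a supersymmetric AdS$_4$ vacuum if and only if, for a suitable choice of $\cV$ in its $\SU(8)$ coset,
\begin{equation}\label{KSE}
A_1^{88}\neq0\,,\qquad A_1^{8j}=0\quad(j\neq8)\,,\qquad A_2{}^8{}_{jkl}=0\,.
\end{equation}
The potential is then $\cP=-6|A_1^{88}|^2$, see for example \cite{GST}.

\subsection{The tensors $J$ and $\psi$}

The Killing spinor singles out the generator
\begin{equation}
J_0=\tfrac i4\,\diag(-1,\ldots,-1,7)\in\fsu(8)\,.
\end{equation}
Let $\fg_n$ be the eigenspace of ${\rm ad}\,J_0$ with eigenvalue $in$. Then $\fg_0=\mathfrak{gl}(7)$, the spaces $\fg_{\pm2}\subset\fsu(8)_\CC$ have dimension 7, and the spaces $\fg_{\pm1}$ have dimension 35 and span the noncompact generators. In particular $(J_0,J_0)=-126$.

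The generator $J_0$ is invariant under the subgroup $\Spin(7)$ of the gauge group that fixes the eighth gravitino. This subgroup acts irreducibly on the $\CC^8$ in \eqref{sl8}, and its only singlet in $\fg$ is the Cayley form. We may thus choose an orthonormal basis $e_A$, $A=0,\ldots,7$, and the real normalization of 4-forms, so that
\begin{equation}\label{Phi0}
\begin{gathered}
J_0=\Phi_0\equiv\tfrac12\,\omega\wedge\omega+{\rm Re}\,\Omega\,,\qquad \omega=e_{01}+e_{23}+e_{45}+e_{67}\,,\\
\Omega=(e_0+ie_1)\wedge(e_2+ie_3)\wedge(e_4+ie_5)\wedge(e_6+ie_7)\,.
\end{gathered}
\end{equation}

The components of $T$ with $J_0$-charge $\pm\frac72$ are $A_1^{88}$ and its conjugate. Those with charge $\pm\frac52$ are $A_2{}^8{}_{jkl}$, $j,k,l\neq8$, and their conjugates. All other charges are smaller in absolute value. Regard the components as linear functionals on the $\bf912$, and let $\psi_0$ be the one with $J_0\psi_0=\frac{7i}2\psi_0$. It is a highest weight vector, and the line through it is stabilized by the parabolic subalgebra $\fg_0\oplus\fg_1\oplus\fg_2$.

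Now consider $(\xi\psi_0)(T)$ for $\xi\in\fg$. It vanishes identically for $\xi$ in $\fg_1$, $\fg_2$ or $\fsl(7)\subset\fg_0$. For $\xi\in\fg_{-1}$ it is a component of charge $\frac52$, and for $\xi\in\fg_{-2}$ it is a combination of the $A_1^{8j}$, $j\neq8$, or of their conjugates. Both vanish by \eqref{KSE}. Only the projection of $\xi$ on $J_0$ contributes, so that $(\xi\psi_0)(T)=-\frac i{36}(J_0,\xi)\,\psi_0(T)$. In terms of
\begin{equation}
J=\cV J_0\cV^{-1}\,,\qquad\psi=\cV\psi_0\,,\qquad\mu=\psi(\Theta)=\psi_0(T)\neq0\,,
\end{equation}
this reads
\begin{equation}\label{var}
(\xi\psi)(\Theta)=-\tfrac i{36}\,(J,\xi)\,\mu\qquad\text{for all }\xi\in\fg\,.
\end{equation}

Since $J_0$ commutes with no noncompact generator, the corresponding Killing vector on the scalar manifold vanishes only at the origin. Hence the vacuum is the unique zero of $J$, and it is enough to determine $J$.

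\subsection{A complex Cayley form}

The generator $J$ is real, so we can write
\begin{equation}\label{JY}
J=-\tfrac14\,Y+\Sigma\,,\qquad Y\in\fsl(8,\RR)\,,\quad\Sigma\in\Lambda^4\RR^8\,.
\end{equation}
The restriction of $\psi$ to the $\bf36$ defines a complex symmetric matrix $G(\psi)$ by $\psi(\theta)=\frac18\tr(G\theta)$. It transforms as $G(h\psi)=h\,G(\psi)\,h^T$ under $h\in\SL(8,\CC)$, and $G(\psi_0)=1$ by $\Spin(7)$ invariance. For $\xi\in\fsl(8)$, equation \eqref{var} becomes $\tr(\xi G)=i\mu\,\tr(\xi Y)$. As $\tr\,G=8\mu$, we find
\begin{equation}\label{GY}
G(\psi)=\mu\,(1+iY)\,.
\end{equation}
Thus $Y$ is real and symmetric, and consequently $\det G(\psi)\neq0$.

In Appendix~\ref{app:group} we show that $\det G(\psi)\neq0$ implies $\psi\propto h\psi_0$ for some $h\in\SL(8,\CC)$. The element $h^{-1}\cV$ then lies in the parabolic subgroup that preserves the line through $\psi_0$, and therefore
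\begin{equation}\label{par}
h^{-1}Jh=\Phi_0+\xi_1+\xi_2\,,\qquad\xi_1\in\fg_1\,,\quad\xi_2\in\fg_2\,.
\end{equation}

Under $\Spin(7)$, the symmetric matrices in $\fsl(8)$ form a $\bf35$ and the antisymmetric ones a $\bf21\oplus\bf7$. So the $\fsl(8)$ part of $\xi_1$ is symmetric and that of $\xi_2$ is antisymmetric. Their sum is $M=-\frac14h^{-1}Yh$. This matrix is symmetric, because $Y$ commutes with $hh^T\propto1+iY$. Hence $\xi_2$ is a pure 4-form, that is $\sigma\xi_2=-\xi_2$. But $\sigma J_0=-J_0$, so $\sigma$ maps $\fg_2$ to $\fg_{-2}$, and $\xi_2=0$.

Write $\xi_1=M+N$ with $N$ a 4-form. The 4-form part of $[\Phi_0,\xi_1]=i\xi_1$ gives $N=iM\cdot\Phi_0$. Acting with $h$ on \eqref{par}, we conclude that at any supersymmetric AdS$_4$ vacuum
\begin{equation}\label{master}
hh^T\propto1+iY\,,\qquad\text{and}\qquad\Sigma=\Phi-\tfrac i4\,Y\cdot\Phi\quad\text{is real}\,,
\end{equation}
where $\Phi=h\Phi_0$ is a complex Cayley form.

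%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A normal form}
\label{sec:normal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A symmetric matrix and a Cayley form cannot in general be brought to standard form in the same basis. We now show that this is possible when \eqref{master} holds.

Let $\Delta$ be a square root of $hh^T$ that is a function of $Y$. Then $R=\Delta^{-1}h$ lies in ${\rm O}(8,\CC)$, and $\Phi=\Delta\Psi$ with $\Psi=R\Phi_0$. Take any real orthonormal eigenbasis of $Y$, and let $y_A$ and $\Delta_A$ be the eigenvalues of $Y$ and $\Delta$. For a set $S$ of four indices define
\begin{equation}
m_S=\tfrac14\sum_{A\in S}y_A\,,\qquad\Delta_S=\prod_{A\in S}\Delta_A\,.
\end{equation}
In components, \eqref{master} is
\begin{equation}\label{comp}
\Sigma_S=(1-im_S)\,\Delta_S\,\Psi_S\in\RR\,.
\end{equation}
For the complementary set, $S^c$, we have $m_{S^c}=-m_S$ and $\Delta_S\Delta_{S^c}=\pm1$. We also have $\Psi_{S^c}=\pm\Psi_S$, since $\Psi$ is self-dual or anti-self-dual. This leads to three properties of $\Psi$.
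\begin{itemize}
\item[(P1)] Each component of $\Psi$ is real or purely imaginary.
\item[(P2)] If $S$ and $S'$ carry the same eigenvalues of $Y$, counted with multiplicity, and $\Psi_{S'}\neq0$, then $\Psi_S/\Psi_{S'}$ is real.
\item[(P3)] Let $A,B,C,C',D,D',E,F$ be the eight indices in some order, and suppose that $\Psi_{ABCD}\Psi_{ABC'D}\Psi_{ABC'D'}\Psi_{ABCD'}$ is real and nonzero. Then
\begin{equation}\label{P3}
y_C=y_{C'}\qquad\text{or}\qquad y_D=y_{D'}\qquad\text{or}\qquad y_A+y_B=y_E+y_F\,.
\end{equation}
\end{itemize}
Property (P1) follows from $\Sigma_S\Sigma_{S^c}=\pm(1+m_S^2)\Psi_S^2$, and (P2) is immediate from \eqref{comp}. For (P3), number the four index sets $1,\ldots,4$ in the order written. The factors $\Delta_S$ cancel in
\begin{equation}
\frac{\Sigma_1\Sigma_3}{\Sigma_2\Sigma_4}=\frac{\Psi_1\Psi_3}{\Psi_2\Psi_4}\cdot\frac{(1-im_1)(1-im_3)}{(1-im_2)(1-im_4)}\,.
\end{equation}
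The first fraction on the right is real by (P1) and the hypothesis, so the second is real as well. Its numerator and denominator have the same imaginary part, because
\begin{equation}
m_1+m_3=m_2+m_4=\tfrac14(y_A+y_B-y_E-y_F)\,.
\end{equation}
If this number is nonzero, the second fraction must equal 1. Then $m_1m_3=m_2m_4$, so $m_1=m_2$ or $m_1=m_4$. This proves \eqref{P3}.

\subsection{An adapted complex structure}

Of the two ends of the spectrum of $Y$, choose one whose extreme eigenvalue has multiplicity no greater than that at the other end. Let $y_0,y_1$ be the first two eigenvalues counted from that end. If $y_0+y_1=y_E+y_F$ for two other indices, then these four eigenvalues are equal. The opposite extreme eigenvalue then also has multiplicity at least four, so the remaining four eigenvalues are equal too. For $(A,B)=(0,1)$, the third alternative in \eqref{P3} therefore implies the first.

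Consider the antisymmetric matrix $I_{CD}=\Psi_{01CD}$ on the span of $e_2,\ldots,e_7$. As for any Cayley form, $II^T=1$, see Appendix~\ref{app:group}. For $y_C\neq y_{C'}$ we thus have
\begin{equation}\label{orth}
\sum_DI_{CD}I_{C'D}=0\,.
\end{equation}
By (P1) each term is real or imaginary, and the two kinds cancel separately. By (P3), all nonzero terms of one kind have the same value of $y_D$. It follows that \eqref{orth} remains true when $D$ is restricted to any one eigenspace of $Y$. In other words, if $\Pi_y$ are the spectral projectors of $Y$ on this 6-dimensional space, then each projector $I\Pi_yI^T$ commutes with $Y$.

Let $K=\Pi_{y'}I\Pi_y$ be a block of $I$. Then $KK^T=\Pi_{y'}(I\Pi_yI^T)\Pi_{y'}$ is a projector. By (P1) and (P2), $K$ is real or purely imaginary. In the second case $KK^T$ is a negative semidefinite projector, which forces $K=0$. Hence $I$ is real.

The real symmetric matrices $Y$ and $IYI^{-1}$ commute, so they have a common unit eigenvector, $v$. Then $v$ and $Iv$ are orthonormal eigenvectors of $Y$, and their orthogonal complement is invariant under $Y$ and $I$. Repeating this step, we obtain a real orthonormal eigenbasis of $Y$ in which $I$ is the 2-form $e_{23}+e_{45}+e_{67}$. In that basis, as recalled in Appendix~\ref{app:group},
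\begin{equation}\label{theta}
\Psi=\tfrac12\,\omega\wedge\omega+\cos\vartheta\;{\rm Re}\,\Omega-\sin\vartheta\;{\rm Im}\,\Omega\,,\qquad\vartheta\in\CC\,.
\end{equation}

\subsection{The remaining angle}

If $\sin\vartheta\cos\vartheta=0$, then $\vartheta$ is a multiple of $\pi/2$ and can be removed by a signed permutation of $e_0$ and $e_1$.

Otherwise, all sixteen components with one index from each of the pairs $01$, $23$, $45$, $67$ are nonzero. Suppose that the two eigenvalues differ within every pair. Take $A$ and $B$ to be the indices of the larger eigenvalues in the first two pairs, and take $\{C,C'\}=\{4,5\}$ and $\{D,D'\}=\{6,7\}$. The product in (P3) is $\pm\cos^2\vartheta\sin^2\vartheta$, which is real by (P1), but all three alternatives in \eqref{P3} fail. So some pair has equal eigenvalues. By (P2), $\tan\vartheta$ is then real, and hence so is $\vartheta$. A rotation in the plane of that pair commutes with $Y$ and removes $\vartheta$.

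We now have a real orthonormal eigenbasis of $Y$ in which $\Psi=\Phi_0$. If it is negatively oriented, we reverse $e_0$ and absorb the sign in $\Delta_0$. To summarize, after an $\SO(8)$ gauge transformation,
\begin{equation}\label{normal}
Y=\diag(y_A)\,,\qquad\Phi=\Delta\Phi_0\,,\qquad\Delta=\diag(\Delta_A)\,,\qquad\Delta_A^2\propto1+iy_A\,.
\end{equation}
Moreover $\det\Delta=1$, since $\Phi\wedge\Phi=\Phi_0\wedge\Phi_0\neq0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to the $\ZZ_2^3$-invariant truncation}
\label{sec:Z23}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write the index $A$ in binary and regard it as a point of $\FF_2^3$. Let $\chi_1,\chi_2,\chi_3=\pm1$ be the characters given by its three digits, and set
\begin{equation}
\chi_4=\chi_1\chi_2\,,\qquad\chi_5=\chi_2\chi_3\,,\qquad\chi_6=\chi_3\chi_1\,,\qquad\chi_7=\chi_1\chi_2\chi_3\,.
\end{equation}
As in \cite{BFP}, the labels $a=1,\ldots,7$ are the points of the Fano plane, whose lines are the triples with $\chi_a\chi_b\chi_c=1$.

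The index sets of the 14 terms in \eqref{Phi0} are the affine planes $\{\chi_a=\pm1\}$ of $\FF_2^3$. Call those terms $\Phi_a^\pm$, and define
\begin{equation}
J_a=\Phi_a^++\Phi_a^-\,,\qquad H_a=\tfrac14\,\diag(\chi_a(A))\,,\qquad\text{so that}\qquad J_0=\sum_aJ_a\,.
\end{equation}
The triples $(H_a,\Phi_a^\pm)$ span seven commuting copies of $\fsl(2,\RR)$. Together they form the subalgebra invariant under the $\ZZ_2^3$ generated by the matrices $\diag(\chi_a(A))$. In each copy (see Appendix~\ref{app:group}),
\begin{equation}\label{sl2}
H_a=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Phi_a^+=\frac12\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\Phi_a^-=\frac12\begin{pmatrix}0&0\\-1&0\end{pmatrix}.
\end{equation}

Parametrize the normal form \eqref{normal} by
\begin{equation}\label{yx}
y_A=\sum_a\chi_a(A)\,x_a\,,\qquad x_a=\tan\varphi_a\,,\quad|\varphi_a|<\tfrac\pi2\,,\qquad\Delta=\exp\sum_au_aH_a\,.
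\end{equation}
The mean $m_S$ of $y$ over the plane $\{\chi_a=\pm1\}$ is $\pm x_a$, and $\Phi=\sum_a(e^{u_a}\Phi_a^++e^{-u_a}\Phi_a^-)$. Reality of $\Sigma$ then says that $e^{u_a}=\epsilon_a\,e^{\rho_a+i\varphi_a}$, with $\rho_a$ real and $\epsilon_a=\pm1$. The generator \eqref{JY} lies in $\fsl(2,\RR)^{\oplus7}$, and its $a$-th component is
\begin{equation}\label{Ja}
\frac12\begin{pmatrix}-\tan\varphi_a&\epsilon_a\,e^{\rho_a}\sec\varphi_a\\-\epsilon_a\,e^{-\rho_a}\sec\varphi_a&\tan\varphi_a\end{pmatrix}.
\end{equation}
This matrix is traceless with determinant $\frac14$, and is conjugate to $\epsilon_aJ_a$ under $\SL(2,\RR)$. In Appendix~\ref{app:discrete} we show that a discrete gauge transformation sets all $\epsilon_a=1$. Then $J$ lies in the $\SL(2,\RR)^7$ orbit of $J_0$, and the vacuum lies in $(\SU(1,1)/\rU(1))^7$.

A shift of $u_a$ by $2\pi i$ changes $\Delta^2$ only by an overall sign. We may therefore take $u_a=\rho_a+i\varphi_a$, and the last condition in \eqref{normal} becomes
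\begin{equation}\label{Fterm}
X_A\equiv\exp\Big(\tfrac12\sum_a\chi_a(A)\,u_a\Big)\;\propto\;1+iy_A\,,
\end{equation}
with a constant of proportionality independent of $A$.

To compare with \cite{BFP}, put $\zeta_a=\tanh(u_a/2)$, which lies in the unit disk. The vector $\psi_0$ is the highest weight vector of a product of seven doublets, with $(1,i)$ in each factor. The eigenvector of \eqref{Ja} with eigenvalue $\frac i2$ is
\begin{equation}
e^{u_aH_a}(1,i)=(1-\zeta_a^2)^{-1/2}\,\big[(1,i)+\zeta_a\,(1,-i)\big]\,.
\end{equation}
The coset representative with disk coordinate $\zeta_a$ produces the same vector, with $1-\zeta_a^2$ replaced by $1-|\zeta_a|^2$. Using $(\Delta\psi_0)(\Theta)=\frac18\sum_AX_A$, we get $|\mu|=e^{\cK/2}|\cW|$, where
\begin{equation}\label{KW}
\cK=-\sum_a\log(1-|\zeta_a|^2)\,,\qquad\cW=\frac18\sum_A\prod_a\big(1+\chi_a(A)\,\zeta_a\big)\,.
\end{equation}
When expanded, $\cW$ is the Hamming code superpotential of \cite{BFP}. Furthermore,
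\begin{equation}\label{norm}
e^\cK|\cW|^2=\Big|\frac18\sum_AX_A\Big|^2\;\prod_a\sec\varphi_a\,.
\end{equation}
Where $\cW\neq0$, the derivative of \eqref{norm} with respect to $u_a$ vanishes if and only if $\sum_A\chi_a(A)X_A=ix_a\sum_AX_A$. These seven equations are equivalent to \eqref{Fterm}. So \eqref{Fterm} is precisely the system of F-term equations, $\nabla_a\cW=0$, and statement (i) is proved.

Conversely, \eqref{KW} defines a consistent $\cN=1$ truncation \cite{BFP}, so every solution of \eqref{Fterm} is a supersymmetric vacuum of the $\cN=8$ theory. The moduli of the equations \eqref{Fterm} only determine the $\rho_a$. They give the position and the potential in terms of $x$:
\begin{equation}\label{tau}
\tau_a\equiv\frac{1+\zeta_a}{1-\zeta_a}=\frac{1+ix_a}{\sqrt{1+x_a^2}}\;\prod_A(1+y_A^2)^{\chi_a(A)/8}\,,
\end{equation}
\begin{equation}\label{pot}
\cP=-6\,\prod_a(1+x_a^2)^{1/2}\,\prod_A(1+y_A^2)^{-1/8}\,.
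\end{equation}
It remains to solve for the phases.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solving the F-term equations}
\label{sec:F}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We view $y$ as a real function on $\FF_2^3$ with zero sum. Call any pair of points an \emph{edge}, and call the edge \emph{level} if $y$ has the same value at both ends. The edges fall into seven classes of four parallel edges, and any two parallel edges make up a plane.

Comparing the phases in \eqref{Fterm} at the two ends of an edge $AB$ gives
\begin{equation}\label{edge}
(1+iy_A)(1-iy_B)=\kappa_{AB}\prod_{S\ni A,\;S\not\ni B}(1+im_S)\,,\qquad\kappa_{AB}>0\,,
\end{equation}
where the product runs over the four planes that contain $A$ but not $B$. Conversely, if \eqref{edge} holds on a set of edges connecting all eight points, then \eqref{tau} solves \eqref{Fterm}. The system is invariant under affine transformations of $\FF_2^3$, which are gauge transformations by Appendix~\ref{app:discrete}. It is also invariant under $y\to-y$, which is the conjugation $\zeta_a\to\bar\zeta_a$.

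Let $E_1,\ldots,E_4$ be the elementary symmetric polynomials of the four means in \eqref{edge}. Then $2E_1=y_A-y_B$, and eliminating $\kappa_{AB}$ leaves
\begin{equation}\label{poly}
(1+y_Ay_B)(E_1-E_3)=2E_1\,(1-E_2+E_4)\,.
\end{equation}

\subsection{Four rules}

On a level edge $E_1=0$, and \eqref{poly} gives $E_3=-(m_1+m_2)(m_1+m_3)(m_2+m_3)=0$, where $m_1,\ldots,m_4$ are the four means. The differences of $y$ along the three parallel edges are $\pm2(m_1+m_2-m_3-m_4)=\pm4(m_1+m_2)$ and its permutations. This is the first rule.

\medskip\noindent
{\bf Rule 1.} \emph{Every level edge is parallel to another level edge.}
\medskip

For the other rules, fix a Fano point $a$ and write $t=x_a$. Let $(t,z_k,w_k)$, $k=1,2,3$, be the values of $x$ on the three Fano lines through $a$, labelled so that $z_1,z_2,z_3$ also lie on a line. Define
\begin{equation}
p_k=z_k+w_k\,,\quad p_k'=z_k-w_k\,,\quad n_k=z_k^2+w_k^2\,,\quad\pi_k=z_kw_k\,,\quad q_k=1-\pi_k\,.
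\end{equation}
The values of $y$ on the planes $\chi_a=1$ and $\chi_a=-1$ are, respectively,
\begin{equation}\label{values}
t+\sum_k\varepsilon_kp_k\qquad\text{and}\qquad-t+\sum_k\varepsilon_kp_k'\,,\qquad\varepsilon_k=\pm1\,,\quad\varepsilon_1\varepsilon_2\varepsilon_3=1\,.
\end{equation}
Any equation for the first plane gives one for the second under $(t,w_k)\to(-t,-w_k)$.

On the two edges of the first plane along which $\varepsilon_3$ is constant, \eqref{poly} reads
\begin{equation}
\big[1+(t\pm p_3)^2-(p_1\pm p_2)^2\big](p_1q_2\pm p_2q_1)=2(p_1\pm p_2)(q_1q_2\mp p_1p_2)\,.
\end{equation}
Averaging over the two signs and using $p_1^2+2q_1=n_1+2$, we obtain
\begin{equation}\label{star}
p_1\big[(t^2-1-n_1+p_3^2-p_2^2)\,q_2+2\pi_1p_2^2\big]+2t\,q_1p_2p_3=0\,.
\end{equation}
The same holds for every permutation of $1,2,3$. If the plane consists of two level edges, say $p_2=p_3=0$, then $q_2=1+z_2^2>0$ and \eqref{star} reduces to $p_1(t^2-1-n_1)=0$. The three planes through either edge have means $t,\pm z_1,\pm w_1$.

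\medskip\noindent
{\bf Rule 2.} \emph{Suppose a plane with mean $m$ consists of two level edges with different values. Then $m^2=1+m'^2+m''^2$, where $m'$ and $m''$ are the means of the other two planes through either edge.}
\medskip

Next introduce
\begin{equation}
\delta=n_2-n_3\,,\qquad D=\pi_2-\pi_3\,,\qquad L=2\pi_1+\pi_2+\pi_3\,,\qquad Q=3+t^2-n_1\,.
\end{equation}
Subtract from \eqref{star} its image under $2\leftrightarrow3$. Since $p_2^2-p_3^2=\delta+2D$, the result is $p_1[(4-Q)D-(\delta+2D)(2-L)]=0$. On the second plane $D$ and $L$ change sign. The two equations are thus
\begin{equation}
p_1\big[(\delta L-QD)-2(\delta-DL)\big]=0\,,\qquad p_1'\big[(\delta L-QD)+2(\delta-DL)\big]=0\,.
\end{equation}

\medskip\noindent
{\bf Rule 3.} \emph{If $z_1^2\neq w_1^2$, then $\delta=DL$ and $D\,(L^2-Q)=0$.}
\medskip

Finally, suppose that $t\neq0$ and that $y$ takes four distinct values on each of the two planes. If $p_1=0$, then $q_1>0$ and \eqref{star} gives $p_2p_3=0$, leaving at most two values on the first plane. So no $p_k$ vanishes, and likewise no $p_k'$. Rule~3 then applies to all three lines.

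If $\pi_2=\pi_3$, Rule~3 gives $n_2=n_3$, so $p_2=\pm p_3$ and two values in \eqref{values} coincide. Hence the $\pi_k$ are distinct, and Rule~3 gives $n_k=3+t^2-(\varpi+\pi_k)^2$ with $\varpi=\pi_1+\pi_2+\pi_3$. Taking a difference, $\delta=-D(2\varpi+\pi_2+\pi_3)$. Comparison with $\delta=D(\varpi+\pi_1)$ shows that $\varpi=0$, and therefore $n_k+\pi_k^2=3+t^2$.

\medskip\noindent
{\bf Rule 4.} \emph{If $t\neq0$ and $y$ takes four distinct values on each of the planes $\chi_a=\pm1$, then $z_k^2\neq w_k^2$ and $(1+z_k^2)(1+w_k^2)=4+t^2$ for $k=1,2,3$.}

\subsection{The possible degeneracies}

First, the eight values of $y$ cannot all be distinct. If they were, at least two of the $x_a$ would be nonzero. Call them $t$ and $z$, and let $w$ be the third value on their Fano line. Rule~4 at these two points gives
\begin{equation}
(1+z^2)(1+w^2)=4+t^2\,,\qquad(1+t^2)(1+w^2)=4+z^2\,.
\end{equation}
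These imply $z^2=t^2$ and $w^2=3/(1+t^2)\neq0$. But Rule~4 at the third point requires $z^2\neq t^2$.

There is thus a level edge, and by Rule~1 a class of parallel edges carrying the values
\begin{equation}\label{class}
(\alpha,\alpha)\,,\qquad(\beta,\beta)\,,\qquad(\gamma_1,\gamma_2)\,,\qquad(\gamma_3,\gamma_4)\,.
\end{equation}

Second, these six values cannot all be distinct. Suppose they are, and use the notation above with $(\alpha,\alpha,\beta,\beta)$ as the first plane and $p_2=p_3=0$. Then $|z_2|=|w_2|=u$ and $|z_3|=|w_3|=v$, and we may assume $u\geq v$. We have $u>0$, since otherwise all four edges would be level. The two planes belonging to the Fano point of $z_2$ meet each edge in \eqref{class} once, so Rule~4 applies at that point. It gives
\begin{equation}
(1+t^2)(1+u^2)=(1+z_1^2)(1+v^2)\,.
\end{equation}
This is impossible, because $t^2=1+z_1^2+w_1^2$ by Rule~2.

Up to relabelling, one of the following coincidences must therefore occur in \eqref{class}.
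\begin{itemize}
\item $\alpha=\beta$. Then $y$ is constant on a plane.
\item $\gamma_1=\gamma_2$. If $\alpha$ differed from both $\beta$ and $\gamma_1$, Rule~2 would give $m^2=1+m'^2+m''^2$ and $m'^2=1+m^2+m''^2$ for the planes through $(\alpha,\alpha)$. These are incompatible, so $y$ is again constant on a plane.
\item $\gamma_1=\gamma_3$. The edges parallel to this level edge carry $(\gamma_2,\gamma_4)$, $(\alpha,\beta)$, $(\alpha,\beta)$. By Rule~1, either $\alpha=\beta$ or $\gamma_2=\gamma_4$.
\item $\alpha=\gamma_1$. The edges parallel to this level edge carry $(\alpha,\gamma_2)$, $(\beta,\gamma_3)$, $(\beta,\gamma_4)$. By Rule~1, either $y$ is constant on the plane $(\alpha,\alpha,\gamma_1,\gamma_2)$, or $\beta$ equals $\gamma_3$ or $\gamma_4$.
\end{itemize}
Every solution is consequently of one of three types:
\begin{itemize}
\item[A.] $y$ is constant on a plane.
\item[B.] Two parallel planes each consist of two level edges, whose directions in the two planes differ.
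\item[C.] Two parallel planes carry the values $(\gamma,\alpha,\alpha,\alpha)$ and $(\gamma',\beta,\beta,\beta)$.
\end{itemize}
For types B and C we may assume that $y$ is not also of type A.

\subsection{The solutions}

\noindent{\bf Type A.} Let the constant plane be the second one in \eqref{values}. Then $w_k=z_k$, and $y=-t$ on that plane. On its edges the four means cancel in pairs, so \eqref{edge} holds there. On the four edges joining points with the same $\varepsilon_k$ in the two planes, a factor $1+it$ cancels and \eqref{edge} becomes
\begin{equation}\label{typeA}
1+i\Big(t+2\sum_k\varepsilon_kz_k\Big)=\kappa\prod_k(1+i\varepsilon_kz_k)\,.
\end{equation}
Eliminating $\kappa$ and collecting the coefficients of $1$ and $\varepsilon_k$, we find
\begin{equation}
t=5z_1z_2z_3\,,\qquad z_k\big[(5z_i^2+2)(5z_j^2+2)-9\big]=0\,,\qquad\{i,j,k\}=\{1,2,3\}\,.
\end{equation}
There is no solution with exactly one nonzero $z_k$. If exactly two are nonzero, their squares equal $\frac12$. If all three are nonzero, their squares equal $\frac15$. In all cases the product in \eqref{typeA} has positive real part, so $\kappa>0$. The values of $y$ are
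\begin{equation}\label{solA}
(0,\ldots,0)\,,\qquad(2\sqrt2,-2\sqrt2,0,\ldots,0)\,,\qquad\pm\tfrac1{\sqrt5}\,(7,-1,\ldots,-1)\,.
\end{equation}
The affine group is doubly transitive, so each list determines $y$ up to an affine transformation.

\medskip\noindent{\bf Type B.} Write the values on the two planes as $t\pm2u$ and $-t\pm2v$, with $u,v>0$. The other two planes through a level edge of the first plane have mean $\pm u$, and similarly for the second. Rule~2 gives $t^2=1+2u^2=1+2v^2$, so $v=u$.

On an edge from a point with value $t+2u$ to one with value $-t+2u$, the four means in \eqref{edge} are $t,u,-u,0$. Thus $1+4u^2-t^2+2it$ is a real multiple of $1+it$. Since $t\neq0$, this requires $t^2=4u^2-1$, so that $u=1$ and $t^2=3$. The values on the two planes are
\begin{equation}\label{solB}
\sqrt3\pm2\qquad\text{and}\qquad-\sqrt3\pm2\,,
\end{equation}
each taken twice. The corresponding phases of $X_A$ are $\frac\pi6\pm\frac\pi4$ and $-\frac\pi6\pm\frac\pi4$. These are the arctangents of \eqref{solB}, so we do have a solution. It is unique up to affine transformations: one can choose affine coordinates such that the first labels the plane, the second gives the sign on one plane, and the third gives the sign on the other.

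\medskip\noindent{\bf Type C.} Here $\alpha\neq\beta$. Put the origin at the point with value $\gamma$. The planes through it are $(\gamma,\alpha,\alpha,\alpha)$, three of the form $(\gamma,\alpha,\beta,\beta)$, and three of the form $(\gamma,\gamma',\alpha,\beta)$. Call their means $r$, $s$ and $t$, respectively. The three Fano points with $x_a=t$ form a line, and
\begin{equation}\label{solC}
\gamma,\gamma'=3t\pm(r+3s)\,,\qquad\alpha,\beta=-t\pm(r-s)\,.
\end{equation}
Rule~2 for a plane $(\alpha,\alpha,\beta,\beta)$ gives
\begin{equation}\label{C1}
t^2=1+r^2+s^2\,.
\end{equation}
At a Fano point with $x_a=s$, the other values on the three lines are $(t,s)$, $(t,r)$ and $(t,s)$. As $t^2\neq s^2$, Rule~3 applies there, with
\begin{equation}
\delta=r^2-s^2\,,\qquad D=t(r-s)\neq0\,,\qquad L=t(r+3s)\,,\qquad Q=3-t^2\,.
\end{equation}
In terms of $\eta=t^2$ and $\ell=r+3s$, it states that $r+s=\eta\,\ell$ and $\eta\,\ell^2=3-\eta$. Hence
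\begin{equation}\label{C2}
r=\tfrac12(3\eta-1)\,\ell\,,\qquad s=-\tfrac12(\eta-1)\,\ell\,,\qquad\ell^2=\frac{3-\eta}\eta\,.
\end{equation}
Substitution in \eqref{C1} gives $2\eta(\eta-1)=(3-\eta)(5\eta^2-4\eta+1)$, that is
\begin{equation}\label{cubic}
f(\eta)\equiv5\eta^3-17\eta^2+11\eta-3=0\,.
\end{equation}
The discriminant of $f$ is $-6192$, so there is one real root,
\begin{equation}\label{eta}
\eta=\frac1{15}\Big(17+\sqrt[3]{1718+90\sqrt{129}}+\sqrt[3]{1718-90\sqrt{129}}\;\Big)\approx2.6570\,.
\end{equation}
In Appendix~\ref{app:check} we verify that this is a solution of \eqref{edge}, including the positivity of $\kappa_{AB}$. The sign of $\ell$ is reversed by the translation that exchanges the two planes. Reversing both $t$ and $\ell$ is the conjugation $y\to-y$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{All supersymmetric critical points}
\label{sec:points}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

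We have found seven solutions up to affine transformations: four of type A, one of type B and two of type C. There are therefore at most seven $\SO(8)$ orbits of supersymmetric AdS$_4$ vacua.

The seven solutions have different spectra of $Y$, and this spectrum is gauge invariant. It also does not depend on the choice of Killing spinor. Indeed, the choices form a connected space, $\RR{\rm P}^{\cN-1}$, on which the spectrum is continuous and takes finitely many values. So the seven orbits are distinct, which proves statement (ii).

We list a representative of each, with $\tau_a$ and $\cP$ computed from \eqref{tau} and \eqref{pot}. The labels are those of \cite{CFF,BFP}, and a bar denotes the conjugate point. The five values of $\cP$ are different and identify the solutions with the known vacua. The unbroken symmetries and supersymmetries are quoted from the references.

\bigskip\noindent
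$\bf S0600000$ \cite{dWN}
\begin{equation}
x_a=0\,,\qquad\tau_a=1\,,\qquad\cP=-6\,.
\end{equation}
\qquad Symmetry: $\SO(8)$, \quad $\cN=8$.

\bigskip\noindent
$\bf S0719157~\&~\overline S0719157$ \cite{Warner}
\begin{equation}
x_a=\frac1{\sqrt5}\,,\qquad\tau_a=\frac{3^{1/4}(\sqrt5+i)}{\sqrt6}\,,\qquad\cP=-\frac{2^{7/2}\,3^{13/4}}{5^{5/2}}\,.
\end{equation}
\qquad Symmetry: ${\rm G}_2$, \quad $\cN=1$.

\bigskip\noindent
$\bf S0779422$ \cite{Warner}
\begin{equation}
\begin{gathered}
x_{1,3,4,5}=\frac1{\sqrt2}\,,\qquad x_{2,6,7}=0\,,\\
\tau_{1,3,4,5}=\frac{\sqrt2+i}{\sqrt3}\,,\qquad\tau_{2,6,7}=\sqrt3\,,\qquad\cP=-\frac{9\sqrt3}2\,.
\end{gathered}
\end{equation}
\qquad Symmetry: $\SU(3)\times\rU(1)$, \quad $\cN=2$.

\bigskip\noindent
$\bf S1200000$ \cite{F09,FPW}
\begin{equation}
\begin{gathered}
x_1=-x_3=x_4=x_5=1\,,\qquad x_6=\sqrt3\,,\qquad x_{2,7}=0\,,\qquad\cP=-12\,,\\
\bar\tau_1^{-1}=\bar\tau_3=\tau_4=\tau_5=\tfrac12(1+\sqrt3)(1+i)\,,\qquad\tau_6=e^{i\pi/3}\,,\qquad\tau_{2,7}=1\,.
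\end{gathered}
\end{equation}
\qquad Symmetry: $\rU(1)\times\rU(1)$, \quad $\cN=1$.

\bigskip\noindent
$\bf S1384096~\&~\overline S1384096$ \cite{CFF,BFP}
\begin{equation}\label{so3x}
\begin{gathered}
x_1=r=-\frac{3\eta-1}2\sqrt{\frac{3-\eta}\eta}\,,\qquad x_{3,4,5}=s=\frac{\eta-1}2\sqrt{\frac{3-\eta}\eta}\,,\\
x_{2,6,7}=t=-\sqrt\eta\,,
\end{gathered}
\end{equation}
\begin{equation}\label{so3P}
\cP=-3(1+t^2)\Big[(1+r^2)(1+s^2)^3(1-t^2s^2)\Big]^{1/4}\approx-13.841\,,
\end{equation}
where $\eta$ is given in \eqref{eta}.

\smallskip\noindent
\qquad Symmetry: $\SO(3)$, \quad $\cN=1$.

\bigskip\noindent
Together with \eqref{tau}, this is statement (iii). As a check, evaluating the radicals gives
\begin{equation}
\zeta_3\approx0.1696+0.1416\,i\,,\qquad-\zeta_1\approx0.4833+0.3864\,i\,,\qquad-\zeta_2\approx-0.3162+0.5163\,i\,,
\end{equation}
which agree with the values of $z_1,z_2,z_3$ in equation (3.3) of \cite{BFP}.

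%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:concl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the five known supersymmetric AdS$_4$ vacua of the de Wit-Nicolai theory, with their conjugates, are the only ones. The observation in \cite{BFP} that they all lie in one $\ZZ_2^3$-invariant sector is explained by the Killing spinor equations, which produce that discrete symmetry.

It follows that every supersymmetric AdS$_4$ vacuum has a continuous unbroken gauge group, and that none belongs to a continuous family of inequivalent supersymmetric vacua of the four-dimensional theory. The eleven-dimensional solutions collected in \cite{PV} therefore exhaust the uplifts of such vacua. Any further superconformal phase of the ABJM theory with an AdS$_4$ dual must involve fields outside this supergravity.

The proof uses supersymmetry in \eqref{var} and the form of the gauging in \eqref{GY}. It says nothing about non-supersymmetric critical points. It also does not cover the $\omega$-deformed $\SO(8)$ theories \cite{DIT}, which have more supersymmetric vacua \cite{BFIS}. Equation \eqref{var} holds for every gauging, and it would be interesting to know whether a normal form like \eqref{normal} exists in those theories too.

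\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some group theory}
\label{app:group}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent{\bf The open orbit.} Let $\psi$ lie in the ${\rm E}_7(\CC)$ orbit of $\psi_0$, with $\det G(\psi)\neq0$. The stabilizer, $\fq$, of the line through $\psi$ is a parabolic subalgebra. We use the standard fact that, for any involution $\sigma$ of a complex semisimple Lie algebra, every Borel subalgebra contains a $\sigma$-stable Cartan subalgebra \cite{Matsuki,Springer}. Let $\ft\subset\fq$ be one, and let $\nu$ be the weight of $\psi$. Then $\fq$ is the sum of $\ft$ and the root spaces with $(\alpha,\nu)\geq0$.

The group generated by $\ft\cap\fsl(8)$ rescales $\psi$ and preserves $\det G(\psi)$. So $\nu$ vanishes on $\ft\cap\fsl(8)$, which means $\sigma\nu=-\nu$. It follows that $\fq+\sigma\fq=\fg$. Since $\xi+\sigma\xi\in\fsl(8)$ for every $\xi$, we get $\fq+\fsl(8)=\fg$. The $\SL(8,\CC)$ orbit of the line through $\psi$ is thus open in the flag variety of all such lines. The same is true for $\psi_0$. An irreducible variety has at most one open orbit, so $\psi\propto h\psi_0$ with $h\in\SL(8,\CC)$.

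\medskip\noindent{\bf Complex Cayley forms.} The group $\Spin(7,\CC)$ is transitive on the vectors in $\CC^8$ with $v^Tv=1$, with stabilizer ${\rm G}_2(\CC)$ \cite{Igusa}. That group is in turn transitive on such vectors in $\CC^7$ \cite{SV}. Hence $\Spin(7,\CC)$ is transitive on complex orthonormal pairs. In $\Psi=R\Phi_0$ we may therefore assume that $R\in{\rm O}(8,\CC)$ fixes $e_0$ and $e_1$.

The 2-form $I_{CD}=\Psi_{01CD}$ is then the image of $e_{23}+e_{45}+e_{67}$ under $R$, so $II^T=1$. If $I$ equals $e_{23}+e_{45}+e_{67}$, then $R$ lies in ${\rm GL}(3,\CC)\subset{\rm O}(6,\CC)$. Such an $R$ fixes $\omega$ and multiplies $\Omega$ and $\bar\Omega$ by reciprocal factors $e^{\pm i\vartheta}$. This gives \eqref{theta}.

\medskip\noindent{\bf The seven $\fsl(2,\RR)$ subalgebras.} Orthogonality of characters gives $[H_a,\Phi_b^\pm]=\pm\delta_{ab}\Phi_b^\pm$. For $a\neq b$, the bracket of $\Phi_a^\pm$ with $\Phi_b^+$ or $\Phi_b^-$ vanishes, because the two planes share exactly two points and the sum of their weights is neither zero nor a root of $\fsl(8)$. The generator $H_a$ is noncompact, so $[J_0,[J_0,H_a]]=-H_a$. This is the relation $[\Phi_a^+,\Phi_a^-]=-\frac12H_a$, and \eqref{sl2} follows.

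%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discrete gauge transformations}
\label{app:discrete}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent{\bf The signs $\epsilon_a$.} Like $J_0$, each $J_a$ is a self-dual 4-form and so belongs to $\fsu(8)$. It acts on the gravitini by Clifford multiplication, $J_a=ic\,\Gamma_a$. Here $c>0$ is independent of $a$, and $\Gamma_a$ is, up to sign, the product of the four $\SO(8)$ gamma matrices labelled by the plane $\chi_a=1$. The $\Gamma_a$ are commuting involutions with $\tr\,\Gamma_a\Gamma_b=8\delta_{ab}$, and their product along a Fano line is $\pm1$. From $\tr J_0^2=-\frac72$ we get $c=\frac14$. Since $J_0$ has the eigenvalue $\frac{7i}4$, all $\Gamma_a$ equal 1 on the eighth gravitino. Their product along every line is therefore $+1$.

By \eqref{Ja}, the generator $\sum_a\epsilon_aJ_a$ is conjugate in ${\rm E}_{7(7)}$ to $J$, and hence to $J_0$. Both $\sum_a\epsilon_aJ_a$ and $J_0$ vanish at the origin, and the zero is unique, so the conjugating element lies in $\SU(8)$. Thus $\sum_a\epsilon_a\Gamma_a$ has the eigenvalue 7, and $\Gamma_a=\epsilon_a$ on some vector. The product of the $\epsilon_a$ along every Fano line is then $+1$, which means that $\epsilon_a=\chi_a(B)$ for some $B\in\FF_2^3$.

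If $B\neq0$, consider the $\SO(8)$ rotation that reverses $e_0$ and $e_B$. It multiplies $\Phi_a^\pm$ by $\chi_a(B)$. It preserves the normal form \eqref{normal}, changing only the signs of $\Delta_0$ and $\Delta_B$, and it sets all $\epsilon_a=1$.

\medskip\noindent{\bf Affine transformations.} The Cayley form defines a triple cross product on $\RR^8$. The group $\Spin(7)$ is transitive on orthonormal 4-frames whose last vector is orthogonal to the cross product of the first three \cite{HL}. Four non-coplanar points of $\FF_2^3$ label such a frame, and the other four basis vectors are, up to sign, its triple cross products. Every affine transformation is therefore induced by a signed permutation in $\Spin(7)\subset\SO(8)$. This element fixes $\Phi_0$ and permutes the diagonal entries of $Y$ and $\Delta$, so solutions related by an affine transformation are gauge equivalent.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
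\section{Verification of the point S1384096}
\label{app:check}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\eta$ be the root \eqref{eta}. It lies between 2 and 3, since $f(2)=-9$ and $f(3)=12$. Define $r,s,t$ by \eqref{C2} and $t^2=\eta$, so that they are real and \eqref{C1} holds.

The phase of $X_A$ is the same at the three points with value $\alpha$, and likewise for $\beta$. It is thus enough to check \eqref{edge} on one edge of each of the kinds $(\alpha,\beta)$, $(\gamma,\alpha)$ and $(\gamma',\beta)$, the first taken parallel to $(\gamma,\gamma')$. The four means on these edges are $(r,s,-s,-s)$, $(t,t,s,s)$ and $(t,t,-s,-s)$. We claim that
\begin{align}
(1+i\alpha)(1-i\beta)&=2\,(1+ir)(1-is)\,,\label{v1}\\
(1+i\gamma)(1-i\alpha)&=\frac2{1-ts}\,(1+it)^2(1+is)^2\,,\label{v2}\\
(1+i\gamma')(1-i\beta)&=\frac2{1+ts}\,(1+it)^2(1-is)^2\,.\label{v3}
\end{align}
The prefactors are positive, because $t^2s^2=\frac14(\eta-1)^2(3-\eta)<1$.

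The imaginary parts agree by \eqref{solC}. The real part of \eqref{v1} is \eqref{C1}. For \eqref{v2}, equations \eqref{solC} and \eqref{C2} give
\begin{equation}
1+\gamma\alpha=-\frac{(5\eta-3)(\eta-1)}\eta+2(3\eta-2)\,t\ell\,,\qquad ts=-\tfrac12(\eta-1)\,t\ell\,,\qquad(t\ell)^2=3-\eta\,.
\end{equation}
From these one finds
\begin{equation}
(1+\gamma\alpha)(1-ts)-2(1-ts)^2+2(t+s)^2=-\frac{\eta-1+t\ell}{2\eta}\,f(\eta)=0\,,
\end{equation}
which is the real part of \eqref{v2}. Equation \eqref{v3} follows by $\ell\to-\ell$.

Taking moduli in \eqref{v1}--\eqref{v3}, we also obtain
\begin{equation}
\prod_A(1+y_A^2)=\frac{256\,(1+t^2)^4(1+s^2)^6(1+r^2)^2}{(1-t^2s^2)^2}\,.
\end{equation}
Inserting this in \eqref{pot} gives \eqref{so3P}.

\begin{thebibliography}{99}
\bibitem{dWN} B.~de Wit and H.~Nicolai, \emph{$N=8$ supergravity}, Nucl.\ Phys.\ B {\bf208} (1982) 323.
\bibitem{dWN2} B.~de Wit and H.~Nicolai, \emph{The consistency of the $S^7$ truncation in $D=11$ supergravity}, Nucl.\ Phys.\ B {\bf281} (1987) 211.
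\bibitem{NP} H.~Nicolai and K.~Pilch, \emph{Consistent truncation of $d=11$ supergravity on AdS$_4\times S^7$}, arXiv:1112.6131.
\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~L.~Jafferis and J.~Maldacena, \emph{$\cN=6$ superconformal Chern-Simons-matter theories, M2-branes and their gravity duals}, arXiv:0806.1218.
\bibitem{Warner} N.~P.~Warner, \emph{Some new extrema of the scalar potential of gauged $N=8$ supergravity}, Phys.\ Lett.\ B {\bf128} (1983) 169.
\bibitem{F09} T.~Fischbacher, \emph{Fourteen new stationary points in the scalar potential of SO(8)-gauged $N=8$, $D=4$ supergravity}, arXiv:0912.1636.
\bibitem{FPW} T.~Fischbacher, K.~Pilch and N.~P.~Warner, \emph{New supersymmetric and stable, non-supersymmetric phases in supergravity and holographic field theory}, arXiv:1010.4910.
\bibitem{CFF} I.~M.~Comsa, M.~Firsching and T.~Fischbacher, \emph{SO(8) supergravity and the magic of machine learning}, arXiv:1906.00207.
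\bibitem{BFP} N.~Bobev, T.~Fischbacher and K.~Pilch, \emph{A new $\cN=1$ AdS$_4$ vacuum of maximal supergravity}, arXiv:1909.10969.
\bibitem{PV} K.~Pilch and O.~Varela, \emph{All known supersymmetric AdS$_4\times S^7$ uplifts from maximal supergravity}, arXiv:2611.33564.
\bibitem{GST} A.~Gallerati, H.~Samtleben and M.~Trigiante, \emph{The $\cN>2$ supersymmetric AdS vacua in maximal supergravity}, arXiv:1410.0711.
\bibitem{PW} P.~Pires Pacheco and D.~Waldram, \emph{M-theory, exceptional generalised geometry and superpotentials}, arXiv:0804.1362.
\bibitem{ASTW} A.~Ashmore, C.~Strickland-Constable, D.~Tennyson and D.~Waldram, \emph{Generalising G$_2$ geometry: involutivity, moment maps and moduli}, arXiv:1910.04795.
\bibitem{GT} M.~Gra\~na and H.~Triendl, \emph{Generalized $\cN=1$ and $\cN=2$ structures in M-theory and type II orientifolds}, arXiv:1211.3867.
\bibitem{dWST} B.~de Wit, H.~Samtleben and M.~Trigiante, \emph{The maximal $D=4$ supergravities}, arXiv:0705.2101.
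\bibitem{DIT} G.~Dall'Agata, G.~Inverso and M.~Trigiante, \emph{Evidence for a family of SO(8) gauged supergravity theories}, arXiv:1209.0760.
\bibitem{BFIS} D.~Berman, T.~Fischbacher, G.~Inverso and B.~Scellier, \emph{Vacua of $\omega$-deformed SO(8) supergravity}, arXiv:2201.04173.
\bibitem{Matsuki} T.~Matsuki, \emph{The orbits of affine symmetric spaces under the action of minimal parabolic subgroups}, J.\ Math.\ Soc.\ Japan {\bf31} (1979) 331.
\bibitem{Springer} T.~A.~Springer, \emph{Some results on algebraic groups with involutions}, Adv.\ Stud.\ Pure Math.\ {\bf6} (1985) 525.
\bibitem{Igusa} J.-I.~Igusa, \emph{A classification of spinors up to dimension twelve}, Amer.\ J.\ Math.\ {\bf92} (1970) 997.
\bibitem{SV} T.~A.~Springer and F.~D.~Veldkamp, \emph{Octonions, Jordan Algebras and Exceptional Groups}, Springer (2000).
\bibitem{HL} R.~Harvey and H.~B.~Lawson, \emph{Calibrated geometries}, Acta Math.\ {\bf148} (1982) 47.
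\end{thebibliography}

\end{document}
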